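# Two-Way Mean Group Estimation with Fixed $T$: Inference under Identification Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Su (2025) give a central limit theorem for the two-way mean group (TW-MG) estimator in a correlated random coefficient panel with fixed $T$. It rests on an inverse moment condition that requires $T\ge K+5$ when the $K$ regressors are Gaussian. We replace that condition by one that is necessary and sufficient. We then show that a ridge penalty of order $1/N$ makes all moment, rank and density conditions on the regressors unnecessary. Under random sampling, whenever the average slope is identified, the ridge TW-MG estimator is consistent, attains the optimal rate for the given regressor distribution, and admits a normal approximation that yields a valid jackknife-based interval. For continuously distributed regressors, the ordinary jackknife $t$-ratio is asymptotically standard normal for every $T\ge K+1$, which is the whole range of identification.

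## 1 Introduction

The effect of a regressor often differs across units in a way that is related to the regressor itself. A short panel cannot reveal the individual effects, so attention turns to their mean. Lu and Su (2025, hereafter LS) study this problem in the model

$$y_{it}=\beta_i'x_{it}+\alpha_{i\cdot}+\alpha_{\cdot t}+\lambda_i'f_t+u_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T, \tag{1.1}$$

where $x_{it}$ is $K\times1$ and $T$ is fixed. The slope $\beta_i=\beta^0+\eta_i$ may be correlated with the regressors, while the centered loadings $\lambda_i$ have conditional mean zero.

Their TW-MG estimator fits all slopes and additive effects by least squares and averages the slopes. Their main result, Theorem 3.1, is a stable central limit theorem (CLT) at rate $\sqrt N$, and their Theorem 3.2 justifies the jackknife. They also suggest a ridge penalty of order $1/N$ as a finite sample device.

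These results assume more than four moments for the regressors, together with

$$\frac1N\sum_{i=1}^N\|(X_i'X_i)^{-1}\|^2=O_p(1), \tag{1.2}$$

where $X_i'X_i$ is the within Gram matrix of unit $i$. With Gaussian regressors the estimator exists once $T\ge K+2$, but (1.2) fails unless $T\ge K+5$. In particular, it fails at $T=3$ and $T=5$ in the first two simulation designs of LS.

We make three contributions. First, we find the exact condition for asymptotic normality of the jackknife-studentized TW-MG estimator: no unit may carry a nonvanishing share of the total squared weight (Theorem 3.1). The units need not be identically distributed, and the variance need not converge or stay bounded. Under random sampling, clipping the weights at $\sqrt N$ removes even this condition (Theorem 3.2).

Second, and this is our main result, we show that under random sampling the ridge estimator of LS needs nothing from the regressors beyond identification (Theorems 4.1–4.3). Its rate is optimal for each regressor distribution. The plain jackknife interval can fail in extreme designs. An explicit widening, which preserves the optimal order of length, makes it valid in all identified designs.

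Third, we prove that no widening is needed for continuously distributed regressors (Theorem 5.1). With Gaussian regressors, for instance, the jackknife $t$-ratio is asymptotically standard normal in every cell below that contains a rate.

| Periods | TW-MG | Ridge TW-MG | Condition (1.2) |
|---|---|---|---|
| $T\le K$ | not identified | not identified | fails |
| $T=K+1$ | undefined | $N^{1/4}$ | fails |
| $T=K+2$ | $\sqrt{N/\log N}$ | $\sqrt{N/\log N}$ | fails |
| $T=K+3,\ K+4$ | $\sqrt N$ | $\sqrt N$ | fails |
| $T\ge K+5$ | $\sqrt N$ | $\sqrt N$ | holds |

The paper belongs to the literature on random coefficient panels that follows Chamberlain (1992) and Pesaran and Smith (1995). The closest work on nearly singular Gram matrices is Graham and Powell (2012), Sasaki and Ura (2021), Pesaran and Yang (2023), and Chen, Jin and Ren (2026). These papers trim, shrink or impute according to a determinant, and they restrict its distribution near zero. With further conditions on the slopes, such as smoothness of their conditional mean, they obtain faster rates than ours at $T=K+1$, and some can extrapolate to units with no within variation. We impose neither kind of restriction. Chernozhukov et al. (2026) study debiased averages of unit-level ridge estimates.

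Several ingredients come from elsewhere. The minimax properties of ridge estimators of linear functionals are known; see Donoho (1994), Armstrong, Kolesár and Kwon (2020), and Kwon and Sun (2025). Our treatment of identification and regularization bias adapts standard ideas from inverse problems; see Engl, Hanke and Neubauer (1996), Severini and Tripathi (2012), and Babii and Florens (2017). The criterion in Theorem 3.1 is familiar for self-normalized sums; see Giné, Götze and Mason (1997) and Li et al. (2026). Clipping at $\sqrt N$ was proposed for importance sampling by Ionides (2008).

Section 2 describes the procedures. Sections 3 and 4 treat the unpenalized and ridge estimators, Section 5 specializes to continuous regressors, and Section 6 concludes. Appendix A proves the theorems and Appendix B the lemmas.

*Notation.* A bar denotes an average over $i\le N$. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{\rm sp}$ for the spectral norm, $\mu_{\min}$ for the smallest eigenvalue, and $\preceq$ for the positive semidefinite order. The relation $a_N\lesssim b_N$ means $a_N=O_p(b_N)$, and $a_N\asymp b_N$ means that this holds in both directions. The positive constants $C$ and $c_0$ may change from line to line. "With probability approaching one" is abbreviated w.p.a.1.

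## 2 Model, Estimation and Inference Procedure

### 2.1 Model

Let $n=T-1\ge1$, and let $H$ be a $T\times n$ matrix with orthonormal columns orthogonal to the vector of ones. Stack (1.1) over $t$ and premultiply by $H'$ to obtain

$$Y_i=X_i\beta_i+\alpha+e_i. \tag{2.1}$$

Here $X_i$ is $n\times K$, $\alpha$ holds the transformed time effects, and $e_i$ is the transform of $(\lambda_i'f_t+u_{it})_{t\le T}$. We fix a unit vector $s\in\mathbb R^K$ and study $\theta^0=s'\beta^0$.

Let $\mathcal C$ be the sigma-field generated by the factors, the time effects and any other common shocks. As in Andrews (2005), all assumptions, probabilities and expectations are conditional on $\mathcal C$, and constants may depend on it.

Put $\mathcal F_0=\sigma(\mathcal C,X_1,X_2,\dots)$. We write $Z_N\Rightarrow N(0,1)$ if $Z_N$ converges $\mathcal F_0$-stably to a standard normal variable independent of $\mathcal F_0$. By dominated convergence, such limits also hold unconditionally.

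### 2.2 Estimation procedure

For $\kappa\ge0$, let $(\hat\beta_1,\dots,\hat\beta_N,\hat\alpha)$ minimize

$$\sum_i\|Y_i-X_ib_i-a\|^2+\kappa\sum_i\|b_i\|^2,$$

and set $\hat\theta=N^{-1}\sum_is'\hat\beta_i$. The choice $\kappa=0$ gives the TW-MG estimator. The choice $\kappa=c/N$, with a constant $c>0$, gives the ridge estimator in Remark 2.4 of LS.

Define

$$B_i=(X_i'X_i+\kappa I_K)^{-1},\qquad M_i=I_n-X_iB_iX_i',\qquad w_i=X_iB_is,$$

$$\nu=\bar M^{-1}\bar w,\qquad h_i=w_i-M_i\nu,\qquad r_i=s-X_i'h_i.$$

The normal equations give $\hat\alpha=(\sum_iM_i)^{-1}\sum_iM_iY_i$ and

$$\hat\theta=\frac1N\sum_iw_i'(Y_i-\hat\alpha)=\frac1N\sum_ih_i'Y_i.$$

Since $\sum_ih_i=0$,

$$\hat\theta-\theta^0=\frac1N\sum_i(h_i'e_i+s'\beta_i-\theta^0-r_i'\beta_i). \tag{2.2}$$

If $\kappa=0$, then $r_i=0$. If $\kappa>0$, then $M_i=\kappa(X_iX_i'+\kappa I_n)^{-1}$, so the estimator always exists. In this case define the observable quantities

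$$V_N=\frac1N\sum_i\|h_i\|^2,\qquad D_N=\frac1{N\kappa}\sum_i\|r_i\|^2,\qquad J_N=V_N+D_N.$$

Thus $V_N$ measures noise and $D_N$ measures potential bias. The identities $X_i'M_i=\kappa B_iX_i'$, $B_iX_i'X_iB_i+\kappa B_i^2=B_i$ and $M_i^2+\kappa X_iB_i^2X_i'=M_i$ yield

$$\begin{gathered}r_i=\kappa B_i(s+X_i'\nu),\qquad X_ir_i=\kappa(h_i+\nu),\\ \|h_i\|^2+\|r_i\|^2/\kappa=s'B_is+\nu'M_i\nu,\qquad J_N=s'\bar Bs+\bar w'\bar M^{-1}\bar w=s'\bar r/\kappa.\end{gathered} \tag{2.3}$$

### 2.3 Inference procedure

Let $\hat\theta^{(-i)}$ and $\hat\alpha^{(-i)}$ be computed without unit $i$, with $\kappa$ unchanged. In terms of the pseudo-values $\vartheta_i=N\hat\theta-(N-1)\hat\theta^{(-i)}$, the jackknife variance of LS and the $t$-ratio are

$$\hat\Omega=\frac1{N-1}\sum_i(\vartheta_i-\bar\vartheta)^2,\qquad \mathcal T_N=\frac{\sqrt N(\hat\theta-\theta^0)}{\hat\Omega^{1/2}}.$$

**Remark 2.1 (An exact formula).** Because $\sum_jh_j=0$, we have $N\hat\theta=\sum_jh_j'(Y_j-\hat\alpha^{(-i)})$. Because $\sum_{j\ne i}M_j(Y_j-\hat\alpha^{(-i)})=0$, the terms with $j\neq i$ add up to $(N-1)\hat\theta^{(-i)}$. Hence

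$$\vartheta_i=h_i'(Y_i-\hat\alpha^{(-i)})=h_i'e_i+s'\beta_i-r_i'\beta_i-h_i'(\hat\alpha^{(-i)}-\alpha). \tag{2.4}$$

This version of the classical deletion formula replaces the high-dimensional expansion in LS.

## 3 Asymptotic Properties of the TW-MG Estimator

In this section $\kappa=0$.

### 3.1 Basic assumptions

**Assumption 3.1.** (i) The triples $(X_i,\beta_i,e_i)$, $i\ge1$, are independent.

(ii) $E(e_i|X_i)=0$ and $E(\|e_i\|^{2+\delta}|X_i)\le\bar c$ for some $\delta>0$ and $\bar c<\infty$.

(iii) $E\beta_i=\beta^0$, and $\{\|\beta_i\|^2\}$ is uniformly integrable.

**Assumption 3.2.** Each $X_i$ has rank $K$ a.s., and $\liminf_N\mu_{\min}(E\bar M)>0$ when $\kappa=0$.

**Assumption 3.3.** The sequence $\{X_i\}$ is tight. For some $\underline c>0$, we have ${\rm Var}(a'e_i+b'\beta_i|X_i)\ge\underline c\|a\|^2$ for all $a$, $b$ and $i$.

Assumption 3.1 allows any serial dependence and any number of factors. The slopes may be correlated with the regressors, the loadings and the errors. For identically distributed units, Assumption 3.2 says exactly that the TW-MG estimator exists w.p.a.1, and tightness is automatic. The variance bound in Assumption 3.3 rules out degenerate noise.

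### 3.2 Asymptotic normality

Note that $\|w_i\|^2=s'(X_i'X_i)^{-1}s$. Define

$$L_N=\frac{\max_i\|w_i\|^2}{\sum_i\|w_i\|^2},\qquad \Omega_N=\frac1N\sum_iE[(h_i'e_i+s'\eta_i)^2|\mathcal F_0].$$

**Theorem 3.1.** *Suppose that Assumptions 3.1–3.3 hold.*

*(i) If $L_N\to_p0$, then $\hat\Omega/\Omega_N\to_p1$, $\hat\Omega\asymp1+N^{-1}\sum_i\|w_i\|^2$, and $\mathcal T_N\Rightarrow N(0,1)$. Here Assumption 3.3 can be replaced by its consequence*

$$1+N^{-1}\sum_i\|w_i\|^2\lesssim\Omega_N. \tag{3.1}$$

*(ii) Let $\beta_i\equiv\beta^0$, and let $e_i\sim N(0,I_n)$ be independent of $X_i$. If $\mathcal T_N\to_dN(0,1)$, then $L_N\to_p0$.*

For given regressor distributions, $L_N\to_p0$ is therefore necessary and sufficient for the CLT to hold for all admissible slopes and errors. With identically distributed units, it is equivalent to slow variation of $u\mapsto E[\|w_1\|^2\mathbf 1\{\|w_1\|\le u\}]$ (O'Brien, 1980). This permits an infinite variance.

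**Remark 3.1 (Comparison with LS).** We read the conditions of LS in terms of the observed regressors, because an additive time effect in $x_{it}$ does not drop out when slopes differ.

Since $\|w_i\|\ge1/\|X_i\|$, their moment conditions and (1.2) give $\sum_i\|w_i\|^2\asymp N$ and $L_N=O_p(N^{-1/2})$. If also $E(e_i\eta_i'|X_i)=0$, their Assumptions 3.1(ii) and 3.2(ii) give $\Omega_N\to_ps'\Omega^{MG}s>0$ in their notation, so (3.1) holds. Theorem 3.1(i) and the Cramér–Wold device then return their Theorems 3.1 and 3.2. The zero covariance is needed for their variance formula, but not for our theorem.

We make explicit two conditions that LS do not list: independence of entire units given $\mathcal C$, and the bound on $E\bar M$. The second cannot simply be dropped. Take $K=1$, $T=3$, constant slopes, i.i.d. errors, $X_1=(0,1)'$, and $X_i=(\pm1,0)'$ for $i\ge2$, where the signs up to $N$ sum to $\sqrt N(1+o(1))$. Then (1.2) holds and the variance converges. But $h_1/\sqrt N\to(-1,0)'$, so a single, possibly non-Gaussian, error survives in the limit.

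### 3.3 Asymptotic inference with clipped weights

For a constant $c>0$, let

$$\pi_i=\min\{1,c\sqrt N/\|w_i\|\},\qquad \hat\theta^{\rm clip}=\frac1N\sum_i\pi_is'\hat\beta_i.$$

The $\pi_i$ are held fixed in the jackknife.

**Theorem 3.2.** *Suppose that Assumptions 3.1–3.3 hold and the units are identically distributed. Then $\hat\theta^{\rm clip}\to_p\theta^0$, and its jackknife $t$-ratio $\Rightarrow N(0,1)$. If $E\|w_1\|^2<\infty$, then $\hat\theta^{\rm clip}=\hat\theta$ w.p.a.1.*

## 4 Ridge Estimation and Inference

We now drop Assumption 3.2 and set $\kappa=c/N$.

### 4.1 Identification

**Assumption 4.1.** The triples $(X_i,\beta_i,e_i)$ are identically distributed.

We write $(X,\beta,e)$ for a generic unit and call the law of $X$ the *design*. It is completely unrestricted.

A parameter is *identified* if any two models with this design that satisfy Assumptions 3.1, 3.3 and 4.1, and give the same law of $(X,Y)$, give it the same value. Let $\mathcal H$ be the space of square integrable $\mathbb R^K$-valued functions of $(X,\beta)$. Consider the closed subspace

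$$\mathcal N=\{\zeta\in\mathcal H: X\zeta\text{ is a.s. constant}\}.$$

Then $\theta^0$ is identified if and only if

$$s'E\zeta=0\quad\text{for every }\zeta\in\mathcal N. \tag{4.1}$$

Indeed, if two models share $E(Y|X)$, their functions $E(\beta|X)$ differ by an element of $\mathcal N$. Conversely, if $X\zeta=a$, replacing $(\beta,\alpha)$ by $(\beta+E(\zeta|X),\alpha-a)$ leaves the data unchanged. For the same reason, $\alpha$ is identified if and only if $X\zeta=0$ for every $\zeta\in\mathcal N$.

We call the design *regular* if some square integrable function $g=g(X)\in\mathbb R^n$ satisfies

$$Eg=0\quad\text{and}\quad X'g=s\ \text{ a.s.} \tag{4.2}$$

Regularity implies (4.1), since $s'E\zeta=E(g'X\zeta)=0$ for $\zeta\in\mathcal N$.

### 4.2 Asymptotic properties

**Theorem 4.1.** *Suppose that Assumptions 3.1, 3.3 and 4.1 hold, and let $\kappa=c/N$.*

*(i) $\theta^0$ is identified if and only if $J_N/N\to_p0$.*

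*(ii) If $\theta^0$ is identified, then $\hat\Omega=O_p(J_N)$ and*

$$\sqrt N(\hat\theta-\theta^0)=\hat\Omega^{1/2}Z_N+o_p(J_N^{1/2}),\qquad\text{where } Z_N\Rightarrow N(0,1). \tag{4.3}$$

*In particular, $\hat\theta$ is consistent.*

*(iii) If the design is regular, then $J_N=O_p(1)$, and $V_N$ and $\hat\Omega$ converge in probability to positive constants. If $\theta^0$ is identified and the design is not regular, then $V_N\to\infty$ a.s.*

The order $1/N$ does two things. It is large enough to make the leverage of every unit vanish in every design (Lemma A.2). It is also small enough to make the bias $o_p(\sqrt{J_N/N})$ for every square integrable slope (Lemma A.3).

**Theorem 4.2.** *Under the assumptions of Theorem 4.1, suppose that $\theta^0$ is identified. Fix any $\epsilon>0$.*

*(i) If $D_N=O_p(V_N)$, as is the case in every regular design, then $\hat\Omega\asymp J_N$ and $\mathcal T_N\Rightarrow N(0,1)$.*

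*(ii) Let $z_{\tau/2}$ be the upper $\tau/2$ quantile of $N(0,1)$. In every case, the interval*

$$\hat\theta\pm z_{\tau/2}\sqrt{(\hat\Omega+\epsilon D_N)/N} \tag{4.4}$$

*has asymptotic coverage at least $1-\tau$ and length $O_p(\sqrt{J_N/N})$.*

*(iii) Suppose that $\alpha$ is identified as well, and let $\xi\sim N(0,1)$ be independent of the data. Then*

$$\frac{\sqrt N(\hat\theta-\theta^0)+(\epsilon D_N)^{1/2}\xi}{(\hat\Omega+\epsilon D_N)^{1/2}}\Rightarrow N(0,1).$$

*If in addition the design is regular, then $D_N\to_p0$.*

By part (iii), a random shift of its center makes (4.4) asymptotically exact whenever $\theta^0$ and $\alpha$ are identified. In regular designs of this kind, both the shift and the widening disappear.

The next result shows that the rate is optimal design by design. Let $J_N^*$ be the population version of $J_N$, obtained by replacing averages by expectations at the same $\kappa$, and put $\rho_N=(J_N^*/N)^{1/2}$. Let $\mathcal P$ consist of the models with the given design that satisfy the assumptions of Theorem 4.1, $E\|\beta\|^2\le1$, and $E(\|e\|^2|X)\le n$.

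**Theorem 4.3.** *For every design, $J_N=O_p(J_N^*)$, and $\hat\theta-\theta^0=O_p(\rho_N)$ uniformly over $\mathcal P$. Every estimator $\tilde\theta$ satisfies*

$$\sup_{\mathcal P}P\big(|\tilde\theta-\theta^0|\ge\sqrt c\,\rho_N/2\big)\ge\tfrac14\exp(-c/2).$$

**Remark 4.1 (The plain interval can fail).** Identification does not imply $\mathcal T_N\Rightarrow N(0,1)$. Take $K=1$, $s=1$, $T=3$, $\beta_i\equiv1$, and standard normal errors independent of the regressors. Let $X$ be rotation invariant with

$$P(\|X\|^2\le u)=(1+\log(1/u))^{-1/2},\qquad 0<u\le1.$$

Assumption 3.2 holds, so $\mathcal N=\{0\}$. Since $M_i$ increases with $\kappa$, we have $\bar M^{-1}=O_p(1)$ and hence $V_N\lesssim E\|w\|^2$. Splitting the integral at $u=\sqrt\kappa$ gives

$$\kappa E\|w\|^2=\int_0^1\frac{\kappa\,du}{2(u+\kappa)^2(1+\log(1/u))^{3/2}}=O((\log N)^{-3/2}).$$

By (2.4), (A.3) and Lemma A.4, $\hat\Omega\lesssim V_N+1$. Both the noise and the standard error are therefore $O_p((\log N)^{-3/4})$. The bias in (2.2) is $-\kappa J_N$, and w.p.a.1

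$$\kappa J_N\ge\frac{\#\{i:\|X_i\|^2\le\kappa\}}{2N}\ge c_0(\log N)^{-1/2}.$$

Thus $\mathcal T_N\to_p-\infty$. The interval (4.4) and the clipped estimator remain valid.

## 5 Continuously Distributed Regressors

**Assumption 5.1.** $X$ has a density $p$ on $\mathbb R^{n\times K}$ with $p(x)\le C(1+\|x\|)^{-nK}$, and $p$ is bounded away from zero on a ball $\mathcal B$ centered at the origin.

Every nondegenerate Gaussian design satisfies this assumption, as well as the derivative bound in part (ii) below.

**Theorem 5.1.** *Suppose that Assumptions 3.1, 3.3, 4.1 and 5.1 hold.*

*(i) If $T\le K$, then $\theta^0$ is not identified.*

*(ii) If $T=K+1$, the ridge estimator satisfies $\mathcal T_N\Rightarrow N(0,1)$ and $N^{1/2}\lesssim\hat\Omega\lesssim N^{1/2}(\log N)^2$. If $p$ is continuously differentiable with $\|\nabla p(x)\|\le C(1+\|x\|)^{-nK-1}$, then $\hat\Omega\asymp N^{1/2}$.*

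*(iii) If $T=K+2$, both the TW-MG and the ridge estimator satisfy $\mathcal T_N\Rightarrow N(0,1)$ and $\hat\Omega\asymp\log N$.*

*(iv) If $T\ge K+3$, both satisfy $\mathcal T_N\Rightarrow N(0,1)$ and $\hat\Omega\asymp1$, and they differ by $o_p(N^{-1/2})$.*

*Condition (1.2) holds if and only if $T\ge K+5$.*

**Remark 5.1 (The case $T=K+1$).** Here $M_i=0$ when $\kappa=0$, so least squares does not determine $\alpha$. With the penalty, $M_i=\kappa(X_iX_i'+\kappa I_n)^{-1}$ acts as a kernel that selects units with nearly singular $X_i$. The ridge estimator thus learns the time effects from the same units as the estimator of Graham and Powell (2012).

## 6 Conclusion

We have characterized when the TW-MG estimator is asymptotically normal, and shown that its ridge version supports rate-optimal inference whenever the average slope is identified. For continuous regressors, the procedures of LS are valid without change down to $T=K+2$ for the TW-MG estimator and down to $T=K+1$ for its ridge version.

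Three limitations remain. We keep the assumption of LS that the loadings are mean independent of the transformed regressors. Only Theorem 3.1 allows the unit distributions to differ. Finally, our coverage statements hold for each fixed model and are not claimed to be uniform.

## Appendix A: Proofs of the Main Results

### A.1 Proof of Theorem 3.1

When $\kappa=0$, $M_i$ is a projection with $M_iX_i=0$. Since $\bar M-E\bar M=O_p(N^{-1/2})$, we have $\bar M^{-1}=O_p(1)$. From $\hat\alpha^{(-i)}-\alpha=(N\bar M-M_i)^{-1}\sum_{j\ne i}M_je_j$ and $\max_i\|e_i\|=O_p(\sqrt N)$,

$$\max_i\|\hat\alpha^{(-i)}-\alpha\|=O_p(N^{-1/2}). \tag{A.1}$$

Since $M_iw_i=0$,

$$\|h_i\|^2=\|w_i\|^2+\nu'M_i\nu,\qquad \sum_i\|h_i\|^2\le(1+\|\bar M^{-1}\|_{\rm sp})\sum_i\|w_i\|^2. \tag{A.2}$$

(i) Assumption 3.3 gives $N\Omega_N\ge\underline c\sum_i\|w_i\|^2$. Tightness and $1=s'X_i'w_i\le\|X_i\|\|w_i\|$ give $N\lesssim\sum_i\|w_i\|^2$. So (3.1) holds. Now apply Lemma A.1 below with $\pi_i=1$.

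(ii) Write $\xi_i=h_i'e_i=\|h_i\|z_i$, where the $z_i$ are independent standard normal given $\mathcal F_0$. Put $a_i=\|h_i\|^2/\sum_j\|h_j\|^2$ and $Q=\sum_ia_iz_i^2$. Then $EQ=1$ and

$$E\exp(-uQ)=E\prod_i(1+2ua_i)^{-1/2}\le(1+2u)^{-1/2}\qquad(u>0).$$

Hence $Q\asymp1$. By (2.4) and (A.1), $\sum_i(\vartheta_i-\theta^0-\xi_i)^2=o_p(\sum_i\xi_i^2)$.

Given the $|\xi_i|$, the ratio $R_N=\sum_i\xi_i/(\sum_i\xi_i^2)^{1/2}$ is a normalized sum of independent signs. Therefore

$$ER_N^6\le15,\qquad ER_N^4=3-2E\Big[Q^{-2}\sum_ia_i^2z_i^4\Big].$$

In particular $R_N=O_p(1)$, and so $\mathcal T_N=R_N+o_p(1)$.

If $\mathcal T_N\to_dN(0,1)$, then $ER_N^4\to3$, which forces $\sum_ia_i^2z_i^4\to_p0$. The index that maximizes $a_i$ is $\mathcal F_0$-measurable, so the corresponding $z_i$ is standard normal. It follows that $\max_ia_i\to_p0$. By (A.2), $L_N\lesssim\max_ia_i$. ∎

**Lemma A.1.** *Let Assumptions 3.1–3.2 hold and $\kappa=0$. Let $\pi_i\in(0,1]$ be a function of $(N,X_i)$, and put $v_i=\pi_iw_i$ and $U=\sum_i\|v_i\|^2$. Define $\nu,h_i,\hat\theta,\hat\Omega,\Omega_N$ and $\mathcal T_N$ with $v_i$ in place of $w_i$. Suppose that*

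*(a) $\max_i\|v_i\|^2/U\to_p0$;*

*(b) $N+U\lesssim N\Omega_N$;*

*(c) $\sum_i(1-\pi_i)|s'\beta_i|=o_p(U^{1/2})$.*

*Then $\hat\Omega/\Omega_N\to_p1$, $\hat\Omega\asymp1+U/N$, and $\mathcal T_N\Rightarrow N(0,1)$.*

### A.2 Proof of Theorem 3.2

We verify the conditions of Lemma A.1. If $E\|w_1\|^2<\infty$, then $\max_i\|w_i\|^2=o(N)$ a.s., so eventually no unit is clipped and (a) holds. Otherwise $U/N\to\infty$ a.s. while $\|v_i\|^2\le c^2N$, so (a) holds again. Condition (b) follows as in the proof of Theorem 3.1(i).

If $k$ units are clipped, then $U\ge c^2Nk$, and

$$\Big(\sum_i(1-\pi_i)|s'\beta_i|\Big)^2\le\frac U{c^2N}\sum_i(s'\beta_i)^2\mathbf 1\{\|w_i\|>c\sqrt N\}.$$

The last sum has expectation $o(N)$, which gives (c). Finally, $EU/N^2=E\min\{\|w_1\|^2/N,c^2\}\to0$. Thus $\hat\Omega/N\to_p0$, and consistency follows. ∎

### A.3 Proof of Theorem 4.1

For arrays $a=(a_i)_{i\le N}$ and $b=(b_i)_{i\le N}$ of vectors, let $\langle a,b\rangle=N^{-1}\sum_ia_i'b_i$, with norm $\|\cdot\|_N$. We identify a function of a generic unit with the array of its sample values.

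Let $\mathbf X$ be block diagonal with blocks $X_i$, and let $\mathbb M$ subtract the cross-sectional mean. Put

$$A=\mathbb M\mathbf X,\qquad G=(A'A+\kappa I)^{-1}A',\qquad \Pi=\kappa(A'A+\kappa I)^{-1}=I-GA.$$

The fitted slopes are $GY$. Hence

$$h=G's,\qquad r=\Pi s,\qquad \kappa J_N=\|\Pi^{1/2}s\|_N^2\le1. \tag{A.3}$$

The singular value decomposition of $A$ shows that

$$0\preceq\Pi\preceq I,\quad 0\preceq AG\preceq\mathbb M,\quad \kappa GG'\preceq\Pi,\quad \|A\Pi^{1/2}\|_{\rm sp}\le\sqrt\kappa,\quad \|\Pi A'A\|_{\rm sp}\le\kappa. \tag{A.4}$$

Fix $m$ with $P(\|X\|\le m)>0$, and let $\chi_i=\mathbf 1\{\|X_i\|\le m\}$. For an array $g$ of vectors in $\mathbb R^n$, set $g_i^\circ=g_i-\chi_i\bar g/\bar\chi$. This array has mean zero, so

$$\mathbf X'g=A'g^\circ+\omega,\qquad \omega_i=\chi_iX_i'\bar g/\bar\chi. \tag{A.5}$$

By (A.4), for any arrays $\zeta$ and $g$,

$$\|\Pi^{1/2}\zeta\|_N\le\|\zeta-\mathbf X'g\|_N+\sqrt\kappa\,\|g\|_N+(m+\sqrt\kappa)\|\bar g\|/\bar\chi. \tag{A.6}$$

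Let $S=\sum_iM_i$. Apply Lemma A.2 below to $X_i'X_i$ and to $X_iX_i'$, and use (2.3). Almost surely,

$$\liminf_NJ_N>0,\qquad \|S^{-1}\|=O(1),\qquad \ell_N:=\max_i\frac{\|h_i\|^2+\|r_i\|^2/\kappa}{NJ_N}\to0. \tag{A.7}$$

(i) Condition (4.1) says that the constant function $s$ lies in $\mathcal N^\perp$. In that case Lemma A.3(i) and (A.3) give $\kappa J_N\to0$ a.s.

Otherwise choose $\zeta\in\mathcal N$ with $s'E\zeta\ne0$. Since $A\zeta=0$, we have $\Pi\zeta=\zeta$, and

$$|s'\bar\zeta|=|\langle\Pi s,\zeta\rangle|\le\sqrt{\kappa J_N}\,\|\zeta\|_N.$$

So $\liminf_N\kappa J_N>0$ a.s.

(ii)–(iii) Decompose $\beta=\beta^\dagger+\zeta^0$, with $\beta^\dagger\in\mathcal N^\perp$ and $\zeta^0\in\mathcal N$, and write $X\zeta^0=a^0$. Model (2.1) holds with $\beta_i^\dagger$ and $\alpha^\dagger=\alpha+a^0$. By (4.1), $s'E\beta^\dagger=\theta^0$.

Lemma A.3(i), (A.7) and Lemma A.4 give, respectively,

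$$\sqrt N|\langle r,\beta^\dagger\rangle|\le\sqrt{cJ_N}\,\|\Pi^{1/2}\beta^\dagger\|_N=o_p(J_N^{1/2}),$$

$$\frac1N\sum_i(r_i'\beta_i^\dagger)^2\le c\,\ell_NJ_N\|\beta^\dagger\|_N^2=o_p(J_N),$$

$$\frac1N\sum_i\big(h_i'(\hat\alpha^{(-i)}-\alpha^\dagger)\big)^2=o_p(J_N).$$

Put $\psi_i=h_i'e_i+s'\beta_i^\dagger-\theta^0$. Taking conditional second moments of the error terms shows that $\sqrt N\bar\psi$ and $\|\psi\|_N$ are $O_p(J_N^{1/2})$. Therefore (2.2) and (2.4) imply

$$\sqrt N(\hat\theta-\theta^0)=\sqrt N\bar\psi+o_p(J_N^{1/2}),\qquad \hat\Omega^{1/2}=\|\psi\|_N+o_p(J_N^{1/2}). \tag{A.8}$$

In particular $\hat\Omega=O_p(J_N)$.

Call $\zeta$ a *test function* if it is a bounded $\mathbb R^K$-valued function of $X$ with bounded support. Let $\mathcal R$ be the $L^2$ closure of $\{X\zeta-E(X\zeta):\zeta\text{ a test function}\}$. Among square integrable functions of $X$ with mean zero, the orthogonal complement of $\mathcal R$ is $\{g:X'g=0\}$.

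*Case 1: the design is regular.* Let $g$ be the solution of (4.2) with the smallest norm, so that $g\in\mathcal R$. Since $\bar g=O_p(N^{-1/2})$, (A.6) with $\zeta=s$ gives $J_N=O_p(1)$.

By (A.5), $s=A'g^\circ+\omega$. For every test function $\zeta$, therefore,

$$h-g^\circ=-(I-AG)(g^\circ-A\zeta)-A\Pi\zeta+G'\omega.$$

The norm of the first term is at most $\|g^\circ-A\zeta\|_N$. Its a.s. limit is the $L^2$ distance between $g$ and $X\zeta-E(X\zeta)$, which can be made arbitrarily small. The second term is $O(\sqrt\kappa)$. The array $\omega$ is a combination of $n$ fixed bounded functions with coefficients $O_p(\sqrt\kappa)$, so the third term is $o_p(1)$ by Lemma A.3(ii).

Thus $\|h-g\|_N\to_p0$, and $V_N\to_pE\|g\|^2>0$. Conditional second moments allow us to replace $h_i$ by $g_i$ in (A.8), and the summands become i.i.d. Since $s'\beta^\dagger=s'\beta-g'a^0$, their variance satisfies

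$$\Omega\ge E\,{\rm Var}(g'e+s'\beta|X)\ge\underline cE\|g\|^2.$$

The law of large numbers gives $\hat\Omega\to_p\Omega$, and the CLT gives (4.3). The convergence is stable for the reason given in the proof of Lemma A.1.

*Case 2: the design is not regular.* For a test function $\zeta$, we have $s'\bar\zeta=\langle r,\zeta\rangle+\langle h,A\zeta\rangle$. By part (i), $\|r\|_N\to0$ a.s. Hence, a.s.,

$$\liminf_NV_N\ge\frac{(s'E\zeta)^2}{E\|X\zeta-E(X\zeta)\|^2}$$

whenever the denominator is positive. When it is zero, so is the numerator, by (4.1).

If these ratios were bounded, the Riesz representation theorem would give $g\in\mathcal R$ with $E(g'X\zeta)=s'E\zeta$ for all test functions. This $g$ would solve (4.2), a contradiction. Hence $V_N\to\infty$ a.s., and $\psi_i$ can be replaced by $h_i'e_i$ in (A.8).

Let $\Sigma_i=E(e_ie_i'|X_i)$ and $\Omega_N^e=N^{-1}\sum_ih_i'\Sigma_ih_i$, so that $\underline cV_N\le\Omega_N^e\le CV_N$. Set $a_i=h_i$ on the $\mathcal F_0$-measurable event $\mathcal E_N=\{V_N\ge\ell_N^{1/2}J_N\}$, and let every $a_i$ be a fixed unit vector otherwise. Then

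$$\frac{\max_i\|a_i\|^2}{\sum_i\|a_i\|^2}\le\max\{\ell_N^{1/2},N^{-1}\}\to0\quad\text{a.s.}$$

Lyapunov's condition thus holds given $\mathcal F_0$. Conditionally on $\mathcal F_0$,

$$Z_N:=\frac{\sum_ia_i'e_i}{(\sum_ia_i'\Sigma_ia_i)^{1/2}}\to_dN(0,1),\qquad \frac{\sum_i(a_i'e_i)^2}{\sum_ia_i'\Sigma_ia_i}\to_p1.$$

On $\mathcal E_N$, (A.8) now yields

$$\sqrt N(\hat\theta-\theta^0)=(\Omega_N^e)^{1/2}Z_N+o_p(J_N^{1/2}),\qquad \hat\Omega^{1/2}=(\Omega_N^e)^{1/2}+o_p(J_N^{1/2}). \tag{A.9}$$

Off $\mathcal E_N$, we have $V_N<\ell_N^{1/2}J_N$, so every term in (A.9) is $o_p(J_N^{1/2})$. Thus (A.9) holds throughout, and it implies (4.3). ∎

**Lemma A.2.** *Let $Q_1,Q_2,\dots$ be i.i.d. positive semidefinite matrices with an arbitrary law, and let $\Gamma_i=(Q_i+cN^{-1}I)^{-1}$. Almost surely, $\liminf_N\mu_{\min}(\bar\Gamma)>0$ and*

$$\max_{i\le N}\ \sup_{a\ne0}\frac{a'\Gamma_ia}{\sum_ja'\Gamma_ja}\to0.$$

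**Lemma A.3.** *Under the assumptions of Theorem 4.1: (i) $\|\Pi^{1/2}\zeta\|_N\to0$ a.s. for each $\zeta\in\mathcal N^\perp$; (ii) $\sqrt\kappa\,\|G'\zeta\|_N\to0$ a.s. for each $\zeta\in\mathcal H$.*

**Lemma A.4.** *Under the assumptions of Theorem 4.1, $\max_i\|\hat\alpha^{(-i)}-\alpha^\dagger\|\to_p0$.*

### A.4 Proof of Theorem 4.2

In both cases of the preceding proof, $\hat\Omega\ge\underline cV_N-o_p(J_N)$.

(i) If $D_N=O_p(V_N)$, this bound gives $\hat\Omega\asymp J_N$. Then (4.3) gives $\mathcal T_N=Z_N+o_p(1)$.

(ii) The same bound gives $\hat\Omega+\epsilon D_N\asymp J_N$. By (4.3),

$$\frac{\sqrt N|\hat\theta-\theta^0|}{(\hat\Omega+\epsilon D_N)^{1/2}}\le|Z_N|+o_p(1).$$

(iii) In Case 2, (A.9) shows that the statistic equals

$$\frac{(\Omega_N^e)^{1/2}Z_N+(\epsilon D_N)^{1/2}\xi}{(\Omega_N^e+\epsilon D_N)^{1/2}}+o_p(1).$$

The coefficients of $(Z_N,\xi)$ form an $\mathcal F_0$-measurable unit vector. Given $\mathcal F_0$, the pair converges to a standard bivariate normal, which proves the claim.

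In Case 1 it suffices to show that $D_N\to_p0$. For any test function $\zeta$,

$$r=\Pi A'(g^\circ-A\zeta)+\Pi A'A\zeta+\Pi\omega.$$

By (A.4),

$$D_N^{1/2}\le\|g^\circ-A\zeta\|_N+\sqrt\kappa\,\|\zeta\|_N+\|\Pi\omega\|_N/\sqrt\kappa.$$

Identification of $\alpha$ implies $\chi X'u\in\mathcal N^\perp$ for every $u\in\mathbb R^n$. The last term is therefore $o_p(1)$ by Lemma A.3(i). The second term tends to zero, and the limit of the first can be made arbitrarily small. ∎

### A.5 Proof of Theorem 4.3

Let $\nu^*,h^*,r^*$ be the population versions of $\nu,h,r$. They satisfy $Eh^*=0$, and they satisfy (2.3) with expectations in place of averages. In particular,

$$E\|r^*\|^2\le\kappa J_N^*,\qquad E\|h^*\|^2\le J_N^*,\qquad E\|\overline{h^*}\|^2\le J_N^*/N.$$

Taking $\zeta=s$ and $g=h^*$ in (A.6) gives $J_N=O_p(J_N^*)$. By (2.2),

$$|\hat\theta-\theta^0|\le|\langle h,e\rangle|+|s'\bar\eta|+\sqrt{\kappa J_N}\,\|\beta\|_N.$$

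Each term is $O_p(\sqrt{J_N/N})$ uniformly over $\mathcal P$, by (A.7) and Markov's inequality. The law of $J_N$ depends only on the design, so the upper bound follows.

For the lower bound, let the errors be $N(0,I_n)$ and independent of $X$. Model 0 has $\beta=0$ and $\alpha=0$. Model 1 has

$$\beta=\frac{r^*}{(\kappa J_N^*)^{1/2}},\qquad \alpha=-\frac{\kappa\nu^*}{(\kappa J_N^*)^{1/2}}.$$

Both belong to $\mathcal P$. By (2.3), Model 1 has $\theta^0=\sqrt c\,\rho_N$ and $E(Y|X)=(\kappa/J_N^*)^{1/2}h^*$. The Kullback–Leibler divergence between the two sample laws is therefore at most $N\kappa/2=c/2$.

The Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6) states that $P_0(\mathcal E)+P_1(\mathcal E^c)\ge\frac12\exp(-{\rm KL})$ for any event $\mathcal E$. Apply it to $\mathcal E=\{\tilde\theta\ge\sqrt c\,\rho_N/2\}$. ∎

### A.6 Proof of Theorem 5.1

(i) If $n<K$, then a.s. $s$ is not in the row space of $X$. The projection $\zeta$ of $s$ on the null space of $X$ lies in $\mathcal N$ and has $s'E\zeta=E\|\zeta\|^2>0$.

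Now let $d=T-K\ge1$, and let $\sigma$ be the smallest singular value of $X$. By Lemma A.5 below, for $0<u\le1$,

$$c_0u^d\le P\big(s'(X'X)^{-1}s\ge u^{-2}\big)\le P(\sigma\le u)\le Cu^d. \tag{A.10}$$

Thus $E\sigma^{-4}<\infty$ if and only if $d\ge5$. The law of large numbers then proves the assertion about (1.2). When $d\ge2$, a fixed nonzero vector lies in the column space of $X$ with probability zero, so Assumption 3.2 holds.

(iv) In this paragraph $w$ and $M$ are evaluated at $\kappa=0$. We have $E\|w\|^2<\infty$, so $L_N\to0$ and Theorem 3.1 applies. The function $g=w-M(EM)^{-1}Ew$ solves (4.2), so Theorem 4.2(i) applies.

This $g$ is a vector in the column space of $X$ plus a constant. It is therefore orthogonal to every mean zero $\tilde g$ with $X'\tilde g=0$, and so it is the solution with the smallest norm. Since $\mathcal N=\{0\}$, Case 1 above shows that the ridge estimator has influence function $g'e+s'\eta$. The TW-MG estimator has the same one, by (2.2) and $\nu\to_p(EM)^{-1}Ew$.

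(iii) First let $\kappa=0$. By (A.10), the average of $\min\{\|w_i\|^2,N\}$ has mean of exact order $\log N$ and bounded variance. Also $\max_i\|w_i\|^2=O_p(N)$, and only $O_p(1)$ of the $\|w_i\|^2$ exceed $N$. Hence $\sum_i\|w_i\|^2\asymp N\log N$ and $L_N\to_p0$. Theorem 3.1 applies.

Now let $\kappa=c/N$. Since $M_i$ increases with $\kappa$, we have $\bar M^{-1}=O_p(1)$. Since $\|w_i\|\le1/\sigma_i$ and $E\sigma^{-1}<\infty$, we have $\nu=O_p(1)$. By (2.3) and (A.10),

$$D_N\le\frac{2\kappa}N\sum_i(\sigma_i^2+\kappa)^{-2}+2\|\nu\|^2=O_p(1).$$

The variance of $s'\bar Bs$ is at most $N^{-1}E(\sigma^2+\kappa)^{-2}=O(1)$. Its mean is at most $E(\sigma^2+\kappa)^{-1}=O(\log N)$. By rotation invariance of $\mathcal B$ and Lemma A.5, its mean is at least

$$c_0\int_{\mathcal B}{\rm tr}\,(x'x+\kappa I)^{-1}dx\ge c_0\log N.$$

Thus $J_N\asymp V_N\asymp\log N$, and Theorem 4.2(i) applies.

(ii) Here $X$ is square. For $a\ne0$, rotation invariance and Lemma A.5 give

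$$E\|X^{-1}a\|^2\ge c_0\|a\|^2\int_{\mathcal B}{\rm tr}\,(xx')^{-1}dx=\infty.$$

So $\mathcal N=\{0\}$, and $\theta^0$ is identified.

Let $\phi_i=\kappa/(\sigma_i^2+\kappa)$. By (A.10), $E\phi_i=O(\sqrt\kappa)$. Moreover, $\|M_i\|_{\rm sp}=\phi_i$ and $\kappa\|w_i\|^2\le\kappa s'B_is\le\phi_i$. Define the $n\times(n+1)$ matrix $\Lambda_i=(\sqrt\kappa\,w_i,\,-M_i)$ and the vector $z=(1,\sqrt\kappa\,\nu')'$. Then

$$\kappa V_N=z'\,\overline{\Lambda'\Lambda}\,z,\qquad \kappa J_N\le\bar\phi\,\|z\|^2. \tag{A.11}$$

Consider $\int_{\mathcal B}\Lambda'\Lambda\,dx$. Its off-diagonal block vanishes, because $w$ is odd and $M$ is even in $x$. By rotation invariance, its diagonal blocks are

$$K^{-1}\int_{\mathcal B}\kappa\,{\rm tr}(Bx'xB)\,dx\qquad\text{and}\qquad n^{-1}\int_{\mathcal B}{\rm tr}(M^2)\,dx\cdot I_n.$$

For $0<\gamma<1$, both integrands are at least $\gamma^2/4$ on $\{\gamma\sqrt\kappa<\sigma\le\sqrt\kappa\}$. If $\gamma$ is small enough, Lemma A.5 shows that this set has volume at least $c_0\sqrt\kappa$ within $\mathcal B$. Hence $E\Lambda'\Lambda\succeq c_0\sqrt\kappa\,I$.

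Also $E\|\Lambda'\Lambda\|^2\le CE\phi=O(\sqrt\kappa)$. The sample average thus differs from its mean by $O_p(\kappa^{1/4}N^{-1/2})=o_p(\sqrt\kappa)$. Therefore, w.p.a.1,

$$\overline{\Lambda'\Lambda}\succeq c_0\sqrt\kappa\,I,\qquad \bar M\succeq\overline{M^2}\succeq c_0\sqrt\kappa\,I_n.$$

By (A.11), $J_N\lesssim V_N$, so Theorem 4.2(i) applies. Together with (2.3), the same bounds give

$$N^{1/2}\lesssim J_N\lesssim N^{1/2}(1+\|\bar w\|^2).$$

Finally, $E\|w\|\le E(\sigma^2+\kappa)^{-1/2}=O(\log N)$, which proves the general bound.

Under the derivative bound, use $w=\frac12[\nabla_x\log\det(x'x+\kappa I)]s$ and integrate by parts:

$$Ew=-\tfrac12\int\log\det(x'x+\kappa I)\,\nabla p(x)\,s\,dx.$$

The boundary term vanishes by Assumption 5.1. For $\kappa\le1$, the absolute value of the logarithm is at most $C\{1+\log(1+\|x\|)+\log^+(1/\sigma)\}$. Lemma A.5 then gives $Ew=O(1)$. Since $E\|\bar w-Ew\|^2\le E\phi/(N\kappa)\to0$, we have $\bar w=O_p(1)$. ∎

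**Lemma A.5.** *Let $d=T-K\ge1$, and let $\sigma(x)$ be the smallest singular value of $x\in\mathbb R^{n\times K}$. For $0<u\le1$,*

$$\int_{\{\sigma(x)\le u\}}(1+\|x\|)^{-nK}dx\le Cu^d,\qquad {\rm vol}\{x\in\mathcal B:s'(x'x)^{-1}s\ge u^{-2}\}\ge c_0u^d.$$

*The second set is contained in $\{\sigma(x)\le u\}$.*

## Appendix B: Proofs of the Technical Lemmas

### B.1 Proof of Lemma A.1

Equations (2.2) and (2.4) remain valid, with $r_i=(1-\pi_i)s$.

*Step 1: truncation.* Let $b_N>0$ be a median of $U$. Fix $\gamma>0$ and put

$$\mathcal E_i=\{\|v_i\|^2>\gamma b_N,\ U-\|v_i\|^2\le b_N\}.$$

By independence, $P(\mathcal E_i)\ge\frac12P(\|v_i\|^2>\gamma b_N)$. At most $1+1/\gamma$ of these events occur together, and each implies $\|v_i\|^2/U>\gamma/(1+\gamma)$. Condition (a) therefore gives $\sum_iP(\|v_i\|^2>\gamma b_N)\to0$. The same holds along some sequence $\gamma_N\downarrow0$.

Let $\tilde v_i=v_i\mathbf 1\{\|v_i\|^2\le\gamma_Nb_N\}$ and $m_N=\sum_iE\|\tilde v_i\|^2$. Then $\tilde v_i=v_i$ for all $i$ w.p.a.1. Markov's inequality gives $m_N\ge b_N/3$ for large $N$. Hence $\|\tilde v_i\|^2\le3\gamma_Nm_N$ and ${\rm Var}(\sum_i\|\tilde v_i\|^2)\le3\gamma_Nm_N^2$. It follows that $U/m_N\to_p1$.

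*Step 2: independent summands.* Let $\tilde\nu=(E\bar M)^{-1}N^{-1}\sum_iE\tilde v_i$. Then $\|\tilde\nu\|^2=O(m_N/N)$ and

$$\nu-\tilde\nu=\bar M^{-1}\Big[\bar v-N^{-1}\sum_iE\tilde v_i-(\bar M-E\bar M)\tilde\nu\Big]=O_p(m_N^{1/2}/N).$$

Define

$$\tilde h_i=\tilde v_i-M_i\tilde\nu,\qquad \psi_i=\tilde h_i'e_i+s'\eta_i,\qquad \varsigma_N^2=\sum_iE\psi_i^2.$$

The $\psi_i$ are independent with mean zero. The $\|\tilde h_i\|^2$ have a deterministic bound that is $o(m_N)$, and $\sum_iE\|\tilde h_i\|^2=O(m_N)$. Thus $\varsigma_N^2=O(N+m_N)$.

W.p.a.1, $h_i-\tilde h_i=-M_i(\nu-\tilde\nu)$ for all $i$. Let $\Delta_i=(h_i-\tilde h_i)'e_i$. Then

$$\Big(\sum_i\Delta_i\Big)^2+\sum_i\Delta_i^2+\sum_iE(\Delta_i^2|\mathcal F_0)=O_p(m_N/N). \tag{B.1}$$

Markov's inequality gives $N\Omega_N=O_p(\varsigma_N^2)+o_p(m_N)$. By (b), $N+m_N=O(\varsigma_N^2)$. Hence $\varsigma_N^2\asymp N+U$.

*Step 3: limits.* After division by $\varsigma_N$, the array $\tilde h_i'e_i$ satisfies Lyapunov's condition. The array $s'\eta_i$ satisfies Lindeberg's condition by uniform integrability. So $\psi_i$ satisfies Lindeberg's condition, and

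$$\sum_i\psi_i/\varsigma_N\to_dN(0,1),\qquad \sum_i\psi_i^2/\varsigma_N^2\to_p1.$$

Deleting finitely many summands does not affect the first limit. It therefore holds conditionally on any event of positive probability involving finitely many units. Such events approximate every event in $\mathcal F_0$, so $\sum_i\psi_i/\varsigma_N\Rightarrow N(0,1)$.

The second limit also holds in $L^1$, because the variables are nonnegative with mean one. Taking conditional expectations and using (B.1) gives $N\Omega_N/\varsigma_N^2\to_p1$.

Finally, (2.2), (2.4), (A.1), (B.1), condition (c), and (A.2) with $v_i$ in place of $w_i$ give

$$N(\hat\theta-\theta^0)=\sum_i\psi_i+o_p(\varsigma_N),\qquad \sum_i(\vartheta_i-\theta^0-\psi_i)^2=o_p(\varsigma_N^2).$$

Since $N\bar\psi^2=O_p(\varsigma_N^2/N)$, we obtain $N\hat\Omega/\varsigma_N^2\to_p1$. All three claims follow. ∎

### B.2 Proof of Lemma A.2

Let $q_i(a)=\lim_{u\downarrow0}a'(Q_i+uI)^{-1}a\in[0,\infty]$. The function $q_i^{1/2}$ is homogeneous and satisfies the triangle inequality. Hence $\mathcal L=\{a:Eq_1(a)<\infty\}$ is a linear subspace.

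The following two statements hold on one event of probability one:

1. $N^{-1}\sum_j(Q_j+uI)^{-1}\to E(Q_1+uI)^{-1}$ for every rational $u>0$.
2. $\max_{i\le N}q_i(a)=o(N)$ for every $a\in\mathcal L$.

The second follows from integrability on a basis of $\mathcal L$ and the triangle inequality. We work on this event.

Suppose that unit vectors $a_N$ converge to $a$ along a subsequence. By statement 1 and monotone convergence,

$$\liminf a_N'\bar\Gamma a_N\ge\sup_{u>0}a'E(Q_1+uI)^{-1}a=Eq_1(a)>0. \tag{B.2}$$

Compactness of the unit sphere gives the first claim.

For the second claim, it suffices to show that $\max_ia_N'\Gamma_ia_N/(Na_N'\bar\Gamma a_N)\to0$ along every such subsequence. If $a\notin\mathcal L$, the numerator is at most $N/c$, while $a_N'\bar\Gamma a_N\to\infty$ by (B.2). If $a\in\mathcal L$, the numerator is at most

$$2\max_iq_i(a)+2N\|a_N-a\|^2/c=o(N),$$

while $a_N'\bar\Gamma a_N$ is bounded away from zero. ∎

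### B.3 Proof of Lemma A.3

(i) Let $\mathcal G$ consist of the bounded $\mathbb R^n$-valued functions of $(X,\beta)$ that have mean zero and vanish when $\|X\|$ is large. An element $\zeta\in\mathcal H$ is orthogonal to all $X'g$, $g\in\mathcal G$, if and only if $X\zeta$ is a.s. constant on every set $\{\|X\|\le k\}$. This means $\zeta\in\mathcal N$. Hence $\{X'g:g\in\mathcal G\}$ is dense in $\mathcal N^\perp$.

For $g\in\mathcal G$, (A.6) and the law of large numbers give

$$\limsup_N\|\Pi^{1/2}\zeta\|_N\le(E\|\zeta-X'g\|^2)^{1/2}\quad\text{a.s.}$$

For $\zeta\in\mathcal N^\perp$, the right side can be made arbitrarily small.

(ii) Write $\zeta=\zeta^0+\zeta^1$, with $\zeta^0\in\mathcal N$ and $\zeta^1\in\mathcal N^\perp$. Then $G'\zeta^0=(AA'+\kappa I)^{-1}A\zeta^0=0$. By (A.4) and part (i), $\kappa\|G'\zeta^1\|_N^2\le\|\Pi^{1/2}\zeta^1\|_N^2\to0$. ∎

### B.4 Proof of Lemma A.4

For any array $Y$, the fitted time effect $S^{-1}\sum_iM_iY_i$ is the cross-sectional mean of $Y-\mathbf XGY$. As a constant array it equals

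$$(I-\mathbb M)(Y-\mathbf XGY)=(I-\mathbb M+AG)Y-\mathbf XGY.$$

Fix a unit vector $u\in\mathbb R^n$, and put $k_i=\chi_iu$ and $\zeta_i=X_i'k_i$. Taking the inner product with $k$ gives, for all $Y$,

$$\bar\chi\,u'S^{-1}\sum_iM_iY_i=\langle(I-\mathbb M+AG)k-G'\zeta,\,Y\rangle. \tag{B.3}$$

Compare the coefficients of $Y$ on the two sides. By (A.4) and Lemma A.3(ii),

$$\bar\chi\sqrt N\Big(\sum_i\|M_iS^{-1}u\|^2\Big)^{1/2}\le1+\|G'\zeta\|_N=o(\sqrt N)\quad\text{a.s.}$$

Letting $u$ run through a basis, we obtain $\sum_i\|S^{-1}M_i\|^2\to0$ a.s. Conditional second moments then give

$$S^{-1}\sum_iM_ie_i=o_p(1),\qquad \max_i\|S^{-1}M_ie_i\|=o_p(1).$$

Next take $Y=\mathbf X\beta^\dagger$, for which $Y-\mathbf XGY=\mathbf X\Pi\beta^\dagger$. The right side of (B.3) becomes $\langle\zeta,\Pi\beta^\dagger\rangle-\langle k,A\Pi\beta^\dagger\rangle$. This tends to zero by Lemma A.3(i) and (A.4). Hence

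$$\hat\alpha-\alpha^\dagger=S^{-1}\sum_iM_i(X_i\beta_i^\dagger+e_i)=o_p(1).$$

Finally, the normal equations with and without unit $i$ give

$$(I_n-S^{-1}M_i)(\hat\alpha^{(-i)}-\alpha^\dagger)=\hat\alpha-\alpha^\dagger-S^{-1}M_i(X_i\beta_i^\dagger+e_i).$$

We have $\|M_iX_i\|_{\rm sp}\le\sqrt\kappa$. Almost surely, $\max_i\|\beta_i^\dagger\|=o(\sqrt N)$, and $\|S^{-1}\|=O(1)$ by (A.7). The right side is therefore $o_p(1)$ uniformly in $i$. Since $\max_i\|S^{-1}M_i\|\to0$, the lemma follows. ∎
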